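\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{The Brauer--Siegel theorem on the critical line for Fermat varieties}
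\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the generalized Brauer--Siegel theorem holds at every algebraic point of the critical line for Fermat hypersurfaces over a fixed finite field. This is done for all prime degrees in dimension at least two, and for almost all prime degrees in dimension one. As a consequence, the formula of Kunyavskii and Tsfasman is true for every constant abelian variety over these Fermat curves. We also show that the theorem fails at the central point for a family of threefolds. Finally, we construct elliptic curves of height $H$ over $\bbF_q(t)$ whose Shafarevich--Tate groups contain an element of order $H^{1/2-o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

How small can an $L$-function over a finite field be at a given point of its critical line? To the right of this line the answer is known. By the generalized Brauer--Siegel theorem of Tsfasman--Vl\u adu\c t \cite{TV} and Zykin \cite{Zy}, in an asymptotically exact family the logarithm of the $L$-function, divided by its degree, tends to the logarithm of the limit $L$-function. On the line itself the value has to be replaced by the leading Taylor coefficient, and in general only the upper bound is known \cite[Section 5.2]{Zy}. A single zero lying exponentially close to the chosen point would destroy the lower bound.

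It is the lower bound that has arithmetic consequences. At the central point of $L$-functions of elliptic curves it is the content of the Brauer--Siegel type problems of Hindry--Pacheco \cite{HP} and Kunyavskii--Tsfasman \cite{KT}. The first case is that of a fixed abelian variety $A/\bbF_q$ and a sequence of curves $X$ of growing genus $g$. If the curves have $o(g)$ points of each degree, the Kunyavskii--Tsfasman formula reads
\begin{equation}
\label{KTformula}
\log\bigl(|\Sha(A/\bbF_q(X))|\cdot\Reg(A/\bbF_q(X))\bigr)\sim g\,\dim A\,\log q .
\end{equation}
Its proof in \cite{KT} contains an exchange of limits that has not been justified. Zykin pointed this out and observed that the problem concerns $\zeta_X(s)$ on the critical line. He proposed the Fermat and Jacobi curves as the families to examine \cite[Section 7]{Zy}.

Three methods have been used for explicit families. The first bounds the denominator of the special value. This is how Griffon \cite{Gr} treated Fermat surfaces at $s=1$, by means of Stickelberger's theorem; see also \cite{HP} and \cite{Ul}. The method requires the normalized point $q^{w/2-s}$, where $w$ is the weight, to be a root of unity. In \eqref{KTformula} this means that $A$ is supersingular. The second method is the equidistribution of Kloosterman sums \cite{GW}, which is suited to Artin--Schreier families. The third uses linear forms in logarithms \cite{GU}, and it loses a large power of the degree of the field generated by the exponential sums. For Fermat varieties of degree $d$ it is useful when the order of $q$ modulo $d$ is close to $d$. For almost all $d$ such a lower bound on the order is known only under the Generalized Riemann Hypothesis.

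Our main result deals with all algebraic points unconditionally. Let $L_d(s)$ be the $L$-function of the primitive middle cohomology of the Fermat hypersurface of dimension $n$ and degree $d$ over $\bbF_q$. Let $N_d$ be its degree and $c_d(s_0)$ its leading Taylor coefficient at $s_0$.

\begin{theorem}
\label{main}
Fix $q$, $n\geq 1$ and a point $s_0$ such that $\mathrm{Re}\,s_0=\frac n2$ and $q^{-s_0}$ is algebraic. Let $d$ be a prime not dividing $2q$.
\begin{enumerate}
\item If $n\geq 2$, then
$$\frac{\log|c_d(s_0)|}{N_d}=O\left(\frac1{\sqrt{\log d}}\right).$$
\item If $n=1$ and $a$ is the order of $q$ modulo $d$, then
$$\frac{\log|c_d(s_0)|}{N_d}=O\left(\frac{\sqrt d\,\log d}{a}+d^{-1/20}\right).$$
The right hand side is $O(1/\log d)$ on a set $\mathcal P_q$ of primes of density one, which depends only on $q$.
\end{enumerate}
\end{theorem}

It follows that \eqref{KTformula} holds for every $A$ when $X$ runs through the Fermat curves of degree $d\in\mathcal P_q$. For ordinary $A$ the whole growth comes from the Shafarevich--Tate group (corollary \ref{corKT}).

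The normalized zeroes of $L_d(s)$ are algebraic numbers of small height. This alone is not enough, since Autissier \cite{Au} has shown that such numbers can come exponentially close to a fixed algebraic number. We therefore apply Griffon's denominator estimate to quotients of two Jacobi sums, in which $s_0$ no longer appears. All the sums lie in one number field, so at most one of their values can be extremely close to the target, and we show that this value is rarely taken. A second moment argument controls the remaining distances. For curves it works once $a$ is slightly larger than $\sqrt d$, and this much is known for almost all primes by a theorem of Erd\H os and Murty.

We should say what is not achieved. The conjectures of Hindry--Pacheco and Kunyavskii--Tsfasman are neither proved nor disproved in general. All our families are asymptotically bad. Theorem \ref{main} leaves out composite degrees and, for curves, a set of primes of density zero.

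The paper is organized as follows. Section \ref{sectL} collects the facts on Gauss sums and on linear forms in logarithms. Section \ref{sectzero} studies the distances between zeroes and their multiplicities. In section \ref{sectBS} we prove theorem \ref{main}, treat Fermat towers and give the applications. Section \ref{sectextreme} contains three complements: a family of threefolds for which the theorem is false, elliptic curves with unusually small central values, and elements of exponentially large order in Shafarevich--Tate groups. Section \ref{sectquestions} lists open questions.

\section{$L$-functions of Fermat hypersurfaces}
\label{sectL}

\subsection{Definitions}
Let $q=p^f$. Implied constants may depend on $q$, $n$ and $s_0$, but not on $d$. Until subsection \ref{towers} the number $d$ is a prime not dividing $2q$. We put
$$\Gamma=\bbF_d^*,\qquad \Gamma_0=\langle p\rangle\subset\Gamma,\qquad D=[\Gamma:\Gamma_0].$$
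Let $a$ be the order of $q$ in $\Gamma$ and let $Q=q^a$. Since $a\leq|\Gamma_0|\leq fa$ and $Q>d$, we have
\begin{equation}
\label{sizes}
d/a\ll D\leq d/a,\qquad a\gg\log d .
\end{equation}

Choose a character $\chi$ of $\bbF_Q^*$ of order $d$ and let $\psi$ be the canonical additive character of $\bbF_Q$. For $x\in\Gamma$ and $\bfy=(y_1,\dots,y_m)\in\Gamma^m$ define
$$G(x)=-\sum_{\xi\in\bbF_Q^*}\chi^x(\xi)\psi(\xi),\qquad z(\bfy)=\prod_{i=1}^m\frac{G(y_i)}{\sqrt Q}.$$
We have $|G(x)|=\sqrt Q$, $G(px)=G(x)$ and $G(x)G(-x)=Q$. Hence $|z(\bfy)|=1$ and $z(\bfy)/z(\bfy')=z(\bfy,-\bfy')$.

For $t\in\Gamma$ let $\sigma_t$ be an automorphism of $\overline{\bbQ}$ that fixes $\zeta_p$ and sends $\zeta_d$ to $\zeta_d^t$. Then $\sigma_tG(x)=G(tx)$. If $m$ is even and $\sum y_i=0$, then $z(\bfy)\in\bbZ[\zeta_d,1/p]$ and $\sigma_tz(\bfy)=z(t\bfy)$. In that case $z(\bfy)$ lies in the field $\bbQ(\zeta_d)^{\Gamma_0}$, whose degree is $D$.

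Let $\calA$ be the set of $\bfx=(x_0,\dots,x_{n+1})\in\Gamma^{n+2}$ with zero sum. By Weil \cite{We}, the $L$-function of the primitive middle cohomology of $X_0^d+\dots+X_{n+1}^d=0$ is
\begin{equation}
\label{weil}
L_d(s)=\prod_{\bfx\in\calA/\langle q\rangle}\Bigl(1-z(\bfx)\,q^{a(n/2-s)}\Bigr).
\end{equation}
It has weight $n$ and degree $N_d=|\calA|$. As $a\to\infty$ with $d$, the family is asymptotically bad in the sense of \cite{Zy}, and its limit $L$-function is $1$.

We write $\bfP$ and $\bfE$ for probability and expectation, and $\bfx$ always denotes a uniformly distributed element of $\calA$. We have $|\calA|\geq(d-1)^n(d-2)\geq\frac12(d-1)^{n+1}$, and any $n+1$ coordinates determine $\bfx$. Thus an event involving two coordinates of $\bfx$ is at most twice as likely as it is for two independent uniform elements of $\Gamma$.

\begin{definition}
For $w$ on the unit circle put $\kappa(w)=\log\frac{2}{|1-w|}$ if $w\neq1$, and $\kappa(1)=0$.
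\end{definition}

Note that $\kappa\geq0$. Let $\beta=q^{n/2-s_0}$, an algebraic number of absolute value one. There are $N_d/a$ factors in \eqref{weil}, and a factor that vanishes at $s_0$ has leading coefficient $a\log q$. Therefore
\begin{equation}
\label{reduction}
\frac{\log|c_d(s_0)|}{N_d}=-\frac1a\,\bfE\,\kappa(z(\bfx)\beta^a)+O\left(\frac{\log 2a}{a}\right).
\end{equation}

\subsection{Valuations of Gauss sums}
For $x\in\Gamma$ put
$$B(x)=\left\{\frac xd\right\}-\frac12,\qquad\varphi(x)=\frac1{|\Gamma_0|}\sum_{h\in\Gamma_0}B(hx),\qquad\eta=\frac1{d-1}\sum_{x\in\Gamma}|\varphi(x)|,\qquad\Delta=1+a\eta .$$
The functions $B$ and $\varphi$ are odd. Stickelberger's theorem \cite[Chapter 6]{Wa} provides a $p$-adic valuation $v$ of $\overline{\bbQ}$ with $v(Q)=1$ and $v(G(x))=\frac12+\varphi(x)$ for all $x$. Consequently, for any tuple $\bfy$,
\begin{equation}
\label{stick}
v(\sigma_tz(\bfy))=\sum_i\varphi(ty_i).
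\end{equation}

For a character $\omega$ of $\Gamma$, the coefficient $\widehat B(\omega)=\frac1{d-1}\sum_xB(x)\omega(x)$ vanishes if $\omega$ is even. For odd $\omega$ we have \cite[Chapter 4]{Wa}
\begin{equation}
\label{bernoulli}
0<|\widehat B(\omega)|=\frac{\sqrt d\,|L(1,\omega)|}{\pi(d-1)}\ll\frac{\log d}{\sqrt d}.
\end{equation}
The function $\varphi$ is the orthogonal projection of $B$ to the span of the $D$ characters that are trivial on $\Gamma_0$.

\begin{lemma}
\label{eta}
We have $\eta\ll a^{-1/2}\log d$ and $\eta\ll(\log d)^{-1/2}$.
\end{lemma}
\begin{proof}
The number $\eta^2$ is at most the mean of $\varphi^2$. By Parseval's identity and \eqref{bernoulli}, this mean is $O(D\log^2d/d)$. Together with \eqref{sizes} this gives the first bound.

Let $k$ be the largest integer with $p^{k-1}\leq\sqrt d$. The function $\varphi$ is also the projection of $B_k(x)=\frac1k\sum_{i=0}^{k-1}B(p^ix)$. Now $\sum_xB(x)B(mx)$ is the Dedekind sum $s(m,d)$, which is $O(d/m+m)$ by the reciprocity law. So the mean of $B(x)B(p^jx)$ is $O(p^{-j})$ for $j<k$. It follows that the mean of $B_k^2$ is $O(1/k)$.
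\end{proof}

The next lemma is a classical consequence of $L(1,\omega)\neq0$. For a tuple $\bfy$ and a coset $C\in\Gamma/\Gamma_0$ let
$$m_{\bfy}(C)=|\{i: y_i\in C\}|-|\{i:y_i\in-C\}|.$$

\begin{lemma}
\label{indep}
Suppose that $-1\notin\Gamma_0$. Then $z(\bfy)=z(\bfy')$ if and only if $m_{\bfy}=m_{\bfy'}$. In particular, $z(\bfy)=1$ if and only if $m_{\bfy}=0$.
\end{lemma}
\begin{proof}
Sufficiency follows from $G(px)=G(x)$ and $G(x)G(-x)=Q$. Conversely, let $z(\bfy)=z(\bfy')$. By \eqref{stick}, the odd function $m=m_{\bfy}-m_{\bfy'}$ satisfies $\sum_Cm(C)\varphi(tC)=0$ for all $t$. By \eqref{bernoulli}, the Fourier coefficients of $\varphi$ at the odd characters of $\Gamma/\Gamma_0$ are all non-zero. Hence $m=0$.
\end{proof}

\subsection{Linear forms in logarithms}
Let $h$ denote the absolute logarithmic Weil height. We use the following weak form of Matveev's bound; see \cite{Ma} and \cite[Theorem 9.4]{BMS}.

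\begin{theorem}
\label{baker}
Let $\alpha_1,\dots,\alpha_k$ be non-zero elements of a number field of degree $\delta$, and let $b_1,\dots,b_k$ be integers with $|b_i|\leq M$, where $M\geq1$. If $\prod\alpha_i^{b_i}\neq1$, then
$$-\log\Bigl|1-\prod\alpha_i^{b_i}\Bigr|\leq C(k)\,\delta^{k+3}\log(2M)\prod_i(1+h(\alpha_i)).$$
\end{theorem}

\begin{corollary}
\label{pointwise}
We have $\kappa(\pm\beta^a)\ll\log2a$. For every $\bfx\in\calA$,
$$\kappa(z(\bfx)\beta^a)\ll D^5\Delta\log2a\qquad\text{and}\qquad\kappa(z(\bfx)\beta^a)\ll Da .$$
\end{corollary}
\begin{proof}
The number $z(\bfx)^2=z(\bfx,\bfx)$ has degree at most $D$. It has absolute value one at all places not above $p$, so \eqref{stick} gives $h(z(\bfx))\leq(n+2)\eta\log Q\ll\Delta$. The first two bounds now follow from theorem \ref{baker} with $k=2$. The last one is Liouville's inequality for $z(\bfx)\beta^a$, which has degree $O(D)$ and height $O(a)$.
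\end{proof}

\section{Distribution of zeroes}
\label{sectzero}

\subsection{Distances}
By \eqref{weil}, the zeroes of $L_d(s)$ are governed by the numbers $z(\bfx)$. The following estimate is essentially the one on which \cite{Gr} rests.

\begin{proposition}
\label{repulsion}
Let $m\leq2n+4$ be even.
\begin{enumerate}
\item Let $\bfy$ be a random element of $\Gamma^m$ with zero sum, whose law is invariant under multiplication by $\Gamma$. Then $\bfE\,\kappa(z(\bfy))\ll\Delta$.
\item For every $\bfy\in\Gamma^m$ with zero sum, $\kappa(z(\bfy))\ll D\Delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\bfy$ with zero sum and $z(\bfy)\neq1$. The norm $\prod_{t\in\Gamma}(1-z(t\bfy))$ is a non-zero element of $\bbZ[1/p]$. By \eqref{stick} its valuation is at least
$$-\sum_t\sum_i|\varphi(ty_i)|=-m(d-1)\eta .$$
Its absolute value is therefore at least $Q^{-m(d-1)\eta}$, that is,
$$\frac1{d-1}\sum_{t\in\Gamma}\kappa(z(t\bfy))\leq\log2+m\eta\log Q\ll\Delta .$$
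If $z(\bfy)=1$, the left hand side is zero. This proves (1). The terms of the sum are non-negative and depend only on $t\Gamma_0$, which proves (2).
\end{proof}

\subsection{Multiplicities}
For $k\geq2$ and $e\in\bbF_d$ let $\calB_k(e)$ be the set of elements of $\Gamma^k$ with sum $e$. It has at least $(d-1)^{k-2}(d-2)$ elements.

\begin{proposition}
\label{mult}
Suppose that $-1\notin\Gamma_0$.
\begin{enumerate}
\item For every $w\neq1$ we have $\bfP(z(\bfx)=w)\ll D^{-2}$.
\item Let $2\leq k\leq n$ and $e\neq0$, and let $\bfy$ be uniform in $\calB_k(e)$. For every $w$ we have $\bfP(z(\bfy)=w)\ll D^{-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that the value $w$ is taken. By lemma \ref{indep} it determines the function $m$. Let $\Sigma\subset\Gamma$ be the union of the $O(1)$ cosets on which $m\neq0$. In a tuple with value $w$, every coordinate outside $\Sigma$ has a partner, by which we mean another coordinate such that their ratio lies in $-\Gamma_0$.

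(1) Since $w\neq1$, some coordinate $x_i$ lies in $\Sigma$. The probability that two coordinates lie in $\Sigma$ is $O(D^{-2})$. If only $x_i$ does, then $x_j/x_l\in-\Gamma_0$ for some $j\neq l$. This last event has probability $O(D^{-1})$ and is a union of $\Gamma$-orbits. On each orbit $x_i$ is uniformly distributed, so the condition $x_i\in\Sigma$ costs another factor $O(D^{-1})$.

(2) Either $y_1\in\Sigma$, or $y_j=-hy_1$ for some $j>1$ and $h\in\Gamma_0$. Thus $\bfy$ satisfies one of $O(|\Gamma_0|)$ equations of the form $y_1=c$ or $y_j=-hy_1$. Each of them has at most $(d-1)^{k-2}$ solutions in $\calB_k(e)$; for $k=2$ this uses $e\neq0$. Hence the probability is $O(|\Gamma_0|/d)$.
\end{proof}

We also need a standard concentration inequality.

\begin{lemma}
\label{conc}
Let $U,V$ be independent complex random variables, and let $U',V'$ be independent copies of them. For every $r>0$,
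$$\bfP(|U-V|<r)\leq13\bigl(\bfP(|U-U'|<r)+\bfP(|V-V'|<r)\bigr).$$
\end{lemma}
\begin{proof}
Cut the plane into a grid of squares of side $r/2$. Let $u_i$ and $v_i$ be the probabilities that $U$ and $V$ fall into the $i$-th square. Two points of one square are at distance less than $r$. A point at distance less than $r$ from a square lies in the $5\times5$ block centred at it. Summing $u_iv_j\leq\frac12(u_i^2+v_j^2)$ over such neighbouring pairs, we bound the left hand side by $\frac{25}2(\sum u_i^2+\sum v_j^2)$.
\end{proof}

\section{Brauer--Siegel type results}
\label{sectBS}

\subsection{Prime degrees}
\begin{proof}[Proof of theorem \ref{main}]
Write $z=z(\bfx)$ and $K=\bfE\,\kappa(z\beta^a)$. In view of \eqref{reduction} and \eqref{sizes}, it is enough to prove the stated bounds for $K/a$.

\emph{Two easy cases.} If $-1\in\Gamma_0$, then $G(x)^2=Q$ for all $x$. So $z=\pm1$, and $K\ll\log2a$ by corollary \ref{pointwise}. If $D\leq d^{1/20}$, then $a\gg d^{19/20}$. In this case corollary \ref{pointwise} and lemma \ref{eta} give
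$$K/a\ll d^{1/4}a^{-1/2}\log^2d\ll d^{-1/5}.$$
From now on $-1\notin\Gamma_0$ and $D>d^{1/20}$.

\emph{The closest value.} Let $w=z(\bfx)$ and $w'=z(\bfx')$ be distinct. Suppose that $\kappa(w\beta^a)$ and $\kappa(w'\beta^a)$ both exceed $\tau\geq0$. Then $|w-w'|<4e^{-\tau}$, so
\begin{equation}
\label{pair}
\kappa(z(\bfx,-\bfx'))>\tau-\log2 .
\end{equation}
Put $T=CD\Delta$ with a sufficiently large constant $C$. By proposition \ref{repulsion}(2), at most one value $w$ of $z$ satisfies $\kappa(w\beta^a)>T$. If this value exists and differs from $1$, its contribution to $K$ is $O(D^{-2}\cdot Da)$, by proposition \ref{mult}(1) and corollary \ref{pointwise}. The value $z=1$ contributes $O(\log2a)$. Therefore
\begin{equation}
\label{truncated}
K\leq\int_0^T\rho(\tau)\,d\tau+O\left(\frac aD+\log2a\right),\qquad\text{where }\ \rho(\tau)=\bfP\bigl(z\neq1,\ \kappa(z\beta^a)>\tau\bigr).
\end{equation}

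\emph{Curves.} Let $n=1$, let $\bfx'$ be an independent copy of $\bfx$, and put $z'=z(\bfx')$. By \eqref{pair},
$$\rho(\tau)^2\leq\bfP(z=z'\neq1)+\bfP\bigl(\kappa(z(\bfx,-\bfx'))>\tau-\log2\bigr).$$
The law of $(\bfx,-\bfx')$ is $\Gamma$-invariant. Propositions \ref{mult}(1) and \ref{repulsion}(1) give
$$\int_0^T\rho(\tau)^2\,d\tau\ll TD^{-2}+\Delta\ll\Delta .$$
By the Cauchy--Schwarz inequality, $\int_0^T\rho\ll\sqrt{T\Delta}\ll\Delta\sqrt D$. Lemma \ref{eta} gives $\Delta\ll\sqrt a\log d$, and $D\leq d/a$. Thus \eqref{truncated} yields
$$\frac Ka\ll\frac{\sqrt d\,\log d}{a}+d^{-1/20}.$$

Erd\H os and Murty \cite{EM} proved the following: for any function $\varepsilon(d)\to0$, the order of a fixed integer $q\geq2$ modulo $d$ is at least $d^{1/2+\varepsilon(d)}$ for a set of primes $d$ of density one. So we may take for $\mathcal P_q$ the set of primes $d\nmid 2q$ with $a\geq\sqrt d\log^2d$. This proves (2).

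\emph{Higher dimensions.} Let $n\geq2$ and $e=x_0+x_1$. Conditionally on $e$, the tuples $\bfy_1=(x_0,x_1)$ and $\bfy_2=(x_2,\dots,x_{n+1})$ are independent and uniform in $\calB_2(e)$ and $\calB_n(-e)$. Let $\bfy_1',\bfy_2'$ be conditionally independent copies of them. For each $e$ apply lemma \ref{conc} with
$$U=z(\bfy_1),\qquad V=(z(\bfy_2)\beta^a)^{-1},\qquad r=2e^{-\tau},$$
where in the last formula $e^{-\tau}$ denotes the exponential. We have $|U-V|=|1-z\beta^a|$, whereas $|U-U'|$ and $|V-V'|$ do not depend on $\beta$. Averaging over the value of $x_0+x_1$, we obtain
$$\rho(\tau)\leq13\sum_{i=1}^2\Bigl(\bfP\bigl(z(\bfy_i)=z(\bfy_i')\bigr)+\bfP\bigl(\kappa(z(\bfy_i,-\bfy_i'))>\tau\bigr)\Bigr).$$
The first probability is $O(D^{-1})$, by proposition \ref{mult}(2) and the bound $\bfP(x_0+x_1=0)\ll1/d$. The tuples $(\bfy_i,-\bfy_i')$ have even length, zero sum and a $\Gamma$-invariant law. Hence proposition \ref{repulsion}(1) gives
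$$\int_0^T\rho(\tau)\,d\tau\ll\frac TD+\Delta\ll\Delta .$$
By \eqref{truncated}, lemma \ref{eta} and \eqref{sizes},
$$\frac Ka\ll\eta+\frac1D+\frac{\log2a}{a}\ll\frac1{\sqrt{\log d}}.$$
This proves (1).
\end{proof}

\subsection{Towers}
\label{towers}
When only finitely many primes divide the degrees, the Jacobi sums stay in one number field and theorem \ref{baker} is sufficient.

\begin{proposition}
\label{tower}
Let $S$ be a finite set of primes different from $p$, and let $s_0$ be as in theorem \ref{main}. Then $\log|c_d(s_0)|=o(N_d)$ as $d\to\infty$ through the integers all of whose prime factors lie in $S$.
\end{proposition}
\begin{proof}
For composite $d$, the function $L_d(s)$ is a product over the $\langle q\rangle$-orbits of $(n+2)$-tuples of non-zero residues with zero sum \cite{We}. An orbit of length $a$ gives a factor $1-Jq^{-as}$. Here $J\in\bbZ[\zeta_d]$ is fixed by $\zeta_d\mapsto\zeta_d^p$ and satisfies $J\bar J=q^{na}$.

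The closure of $\langle p\rangle$ in $\prod_{l\in S}\bbZ_l^*$ is open. So all these $J$ are $p$-units of one number field. Their exponents with respect to fixed generators of the group of $p$-units can be taken to be $O(1+h(J))=O(a)$. By theorem \ref{baker}, the leading coefficient of each factor at $s_0$ has logarithm $O_S(\log2a)$. Finally, the number of tuples in orbits of length at most $M$ is bounded in terms of $M$.
\end{proof}

\subsection{Examples}

\begin{example}[Curves over finite fields]
For $n=1$ the function $L_d(s)$ is the numerator of the zeta function of the Fermat curve. For prime $d$ and $1\leq k\leq d-2$, the Jacobi curve $y^d=x(1-x)^k$ corresponds to the part of \eqref{weil} with $\bfx\in\Gamma\cdot(1,k,-1-k)$. Since $\kappa\geq0$, we can apply Markov's inequality to the bound for $K$. For $d\in\mathcal P_q$ and all but $O(d/\sqrt{\log d})$ values of $k$, the leading coefficient $c$ of this part at $s_0$ satisfies $\log|c|=O(d/\sqrt{\log d})$.
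\end{example}

\begin{example}[Varieties over finite fields]
Let $Y$ be a fixed smooth projective variety. The $L$-function of the tensor product of $H^i(Y)$ with the primitive cohomology of a Fermat hypersurface is a product of finitely many translates of $L_d(s)$. Its central point corresponds to algebraic points $s_0$. So the Brauer--Siegel theorem holds at the central point for these tensor products, for the same degrees as in theorem \ref{main}.
\end{example}

\begin{example}[Abelian varieties over function fields]
Let $A/\bbF_q$ be an abelian variety with Frobenius eigenvalues $\alpha_i$. Let $X$ be a curve of genus $g$ with Frobenius eigenvalues $\omega_j$. Milne \cite[Theorem 3]{Mi} proved that the Shafarevich--Tate group of $A$ over $\bbF_q(X)$ is finite and that
\begin{equation}
\label{milne}
|\Sha|\cdot\Reg=q^{g\dim A}\prod_{\alpha_i\neq\omega_j}\left(1-\frac{\alpha_i}{\omega_j}\right).
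\end{equation}
Here heights are measured without the factor $\log q$. The rank is the number of pairs with $\alpha_i=\omega_j$.
\end{example}

\begin{corollary}
\label{corKT}
Let $A$ be any abelian variety over $\bbF_q$. The formula \eqref{KTformula} holds for the Fermat curves of degree $d\in\mathcal P_q$, and also for those of proposition \ref{tower}. If $A$ is ordinary, then for large $d\in\mathcal P_q$ the rank is zero and
$$\log|\Sha|=g\,\dim A\,\log q+O_A\left(\frac g{\log g}\right).$$
\end{corollary}
\begin{proof}
Define $s_i$ by $q^{-s_i}=\alpha_i/q$, and let $r_i$ be the order of $L_d(s)$ at $s_i$. For fixed $i$, the product over $j$ in \eqref{milne} equals $c_d(s_i)(\log q)^{-r_i}$. The number $r_i$ does not exceed the number of $\langle q\rangle$-orbits. This is $2g/a$ for prime $d$, and $o(g)$ in the second case. So theorem \ref{main} and proposition \ref{tower} give the asymptotic formula for $|\Sha|\cdot\Reg$, with the stated error when $d\in\mathcal P_q$.

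Let $A$ be ordinary, let $d$ be prime, and suppose that $\alpha_i=\omega_j$. Then $\alpha_i^a=z(\bfx)\sqrt Q$ for some $\bfx$. Every conjugate of $\alpha_i^a$ has valuation $0$ or $1$, so \eqref{stick} gives $3\eta\geq\frac12$. For large $d$ this contradicts lemma \ref{eta}.
\end{proof}

\section{Small values and large elements}
\label{sectextreme}

\subsection{Small values}
Geometric origin alone does not guarantee the Brauer--Siegel theorem at the central point, even in a fixed dimension.

\begin{proposition}
\label{threefold}
There are smooth projective geometrically connected threefolds $Y_k/\bbF_q$ with the following property. The $L$-functions $L_k(s)$ of $H^3(Y_k)$ form an asymptotically bad family, have degree $2k$, and satisfy
$$\lim_{k\to\infty}\frac{\log L_k(3/2)}{2k}=-\frac{\log q}4 .$$
\end{proposition}
\begin{proof}
Choose an integer $t$ prime to $p$ with $1\leq2q^{k/2}-t<3$. By Deuring's theorem there is an elliptic curve over $\bbF_{q^k}$ with trace $t$. Embed it as a cubic in the fibre of $\bbP^2\times\bbP^1\to\bbP^1$ over a closed point of degree $k$, and let $Y_k$ be the blow-up along it. Then
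$$L_k(s)=1-tq^{k(1-s)}+q^{k(3-2s)}.$$
The first $k-1$ coefficients of $\log L_k(s)$ vanish, and $1\leq q^{k/2}L_k(3/2)<3$.
\end{proof}

In the rest of this section $q$ is odd, and $E\colon y^2=P(x)$ is a fixed ordinary elliptic curve over $\bbF_q$ with Frobenius eigenvalues $\alpha,\bar\alpha$. For a squarefree $R\in\bbF_q[t]$ of degree $2g+1$, let $X_R$ be the curve $y^2=R(t)$ and let $E_R/\bbF_q(t)$ be the twist $R(t)y^2=P(x)$. Its height is $H(E_R)=q^{g+1}$. If $\calL(u)$ is the numerator of the zeta function of $X_R$, then $L(E_R,s)$ has degree $N=4g$ and $L(E_R,1)=\calL(1/\alpha)\calL(1/\bar\alpha)$.

For such twists the limit predicted by the Brauer--Siegel theorem, if it holds, is approached slowly.

\begin{proposition}
\label{slow}
For infinitely many $R$ we have $L(E_R,1)\neq0$ and
$$\log|L(E_R,1)|\leq-\left(\frac{\log q}2+o(1)\right)\frac{N\log\log N}{\log N}.$$
\end{proposition}
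\begin{proof}
Take $R=t^{q^a}-t$, so that $N=2(q^a-1)$. Under translations by $\bbF_{q^a}$, the space $H^1(X_R)$ splits into lines indexed by $b\in\bbF_{q^a}^*$. By the Hasse--Davenport relation, the $a$-th power of Frobenius acts on the line of $b$ by $\epsilon(b)G^a$. Here $\epsilon$ is the quadratic character of $\bbF_{q^a}$, and $G$ is a fixed quadratic Gauss sum with $G^2=\pm q$.

The number $\beta=G/\alpha$ is not a root of unity, so $L(E_R,1)\neq0$. Apart from $O(q^{a/2})$ lines, the Frobenius orbits have length $a$ and can be grouped in pairs with opposite $\epsilon$. There are $\frac{q^a}{2a}+O(q^{a/2})$ pairs, and each contributes $|1-\beta^{2a}|^2$ to $|L(E_R,1)|$. Every remaining line contributes at most $4$. By Dirichlet's theorem, $|1-\beta^{2a}|\leq7/a$ for infinitely many $a$. For these $a$ we get $\log|L(E_R,1)|\leq-(1+o(1))\,q^a(\log a)/a$.
\end{proof}

\subsection{Elements of large order}
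A Brauer--Siegel theorem gives the order of the Shafarevich--Tate group and says nothing about its structure. Twists of constant curves go back to Tate and Shafarevich \cite{TS}, and a variant of their method was recently used to embed any finite abelian group into a Shafarevich--Tate group \cite{Sub}. We show that a single element can be as large as the order of the group allows.

\begin{theorem}
\label{exponent}
For every $k\geq1$ there is a squarefree $R\in\bbF_q[t]$ of degree $2g+1=p^k$ such that
$$\Sha(E/\bbF_q(X_R))\cong(\bbZ/M\bbZ)^2,\qquad M=|\alpha^g+\bar\alpha^g| .$$
The group $\Sha(E_R/\bbF_q(t))$ contains an element of order $\gg H^{1/2}(\log H)^{-C}$, where $H=H(E_R)$ and the constants depend only on $E$.
\end{theorem}
\begin{proof}
Let $\sum m_iT^i\in\bbF_p[T]$ be a primitive polynomial of degree $k$. Choose $\theta\neq0$ in $\overline{\bbF}_q$ with $\sum m_i\theta^{q^i}=0$. The conjugates of $\theta$ over $\bbF_q$ span an $\bbF_p$-space $W\cong\bbF_{p^k}$, on which the Frobenius $F$ acts as a generator of $\bbF_{p^k}^*$. Put $R=\prod_{w\in W}(t-w)$ and $X=X_R$, and let $J$ be the Jacobian of $X$.

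The group $W$ acts on $X$ by translations of $t$, and the quotient is rational. Let $l\neq p$. The trivial character of $W$ occurs neither in $T_lJ\otimes\overline{\bbQ}_l$ nor in $J[l]\otimes\overline{\bbF}_l$. Since $F$ permutes the $2g$ non-trivial characters cyclically, each of them occurs exactly once in both spaces. Thus $F$ has a cyclic vector modulo $l$. Its determinant is $q^g$, so its characteristic polynomial is $T^{2g}+q^g$. By Nakayama's lemma,
$$T_lJ\cong\bbZ_l[F]/(F^{2g}+q^g).$$

The integer $M$ is prime to $p$, because $E$ is ordinary. So the rank of $E$ over $\bbF_q(X)$ is zero, and \eqref{milne} gives $|\Sha|=M^2$. We have $\Sha=H^1(X,E)$ by \cite{Mi}, and $H^1(\bbF_q,E[l^\infty])=0$. The Kummer and Hochschild--Serre sequences therefore give
$$\Sha[l^\infty]\cong H^1(X,E[l^\infty])\cong\Hom_F(T_lJ,E[l^\infty]).$$
The last group is the kernel of $F^{2g}+q^g=\pm MF^g$ on $E[l^\infty]$. This proves the first assertion.

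The hyperelliptic involution acts by $-1$ on this group. Hence the Galois group of $\bbF_q(X)/\bbF_q(t)$ acts trivially on $\Sha(E_R/\bbF_q(X))\cong(\bbZ/M\bbZ)^2$, and corestriction followed by restriction is multiplication by $2$. So $\Sha(E_R/\bbF_q(t))$ has an element of order at least $M/2$. By theorem \ref{baker}, $M=q^{g/2}|1+(\alpha/\bar\alpha)^g|\gg q^{g/2}g^{-C}$.
\end{proof}

\begin{remark}
The exponent $\frac12$ is optimal. A finite Shafarevich--Tate group of an elliptic curve over $\bbF_q(t)$ has order at most $H^{1+o(1)}$ (see \cite{GS}, \cite{HP}). By the Cassels--Tate pairing, this order is divisible by the square of the order of any element.
\end{remark}

\section{Open questions and further research directions}
\label{sectquestions}

\begin{question}
Does theorem \ref{main} hold for all Fermat curves?
\end{question}

For $n\geq2$ we wrote a Jacobi sum as a product of two conditionally independent factors. A product of three Gauss sums has no such decomposition, and this is the source of the loss $\sqrt D$. For composite degrees one also needs a substitute for lemma \ref{indep}.

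\begin{question}
Can the dimension in proposition \ref{threefold} be lowered?
\end{question}

An analogous family of curves, with an exponentially small value at the point attached to a fixed Weil number, would disprove the Kunyavskii--Tsfasman formula. The explicit curves of proposition \ref{slow} fall short of this by a factor $\log N/\log\log N$ in the exponent.

\begin{question}
Is there an asymptotically good family of curves for which the Brauer--Siegel theorem can be proved at a prescribed point of the critical line?
\end{question}

Our proof needs the normalized zeroes to have small height. This forces them to be uniformly distributed on the circle, so the method cannot apply to such a family.

\end{document}
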